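# Jackson theorems for convex polynomial approximation in several variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every convex body in $\mathbb R^d$, a continuous convex function $f$ can be approximated by globally convex polynomials of degree $n$ with error at most $C_d\,\omega_2(f,1/n)$. For every $d\ge2$ the corresponding estimate with $\omega_3$ is false, although it holds for $d=1$. Jackson's rate $n^{-r}$ for $C^r$ functions also fails: for every $r>6$ if $d\ge2$, and for every $r>2$ if $d\ge5$. In every dimension $d\ge2$, the number of derivatives lost tends to two as $r\to\infty$.

## 1. Introduction

Let $K\subset\mathbb R^d$ be a convex body. For convex $f\in C(K)$ put
$$\mathcal E_n(f)=\inf\{\|f-P\|_K:\ \deg P\le n,\ P\text{ convex on }K\},$$
$$\omega_k(f,t)=\sup\{|\Delta_h^kf(x)|:\ x,\,x+kh\in K,\ h\in t(K-K)\},$$
where $\|\cdot\|_K$ is the uniform norm. Both quantities are affinely invariant. For fixed $K$, this modulus is equivalent to the Euclidean one. We write $C^r(K)$ for the restrictions of functions that are $C^r$ near $K$, in the Hölder sense if $r\notin\mathbb N$.

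**Previous results.** For $d=1$, Shvedov [9] proved $\mathcal E_n(f)\le C\omega_k(f,1/n)$ for $k=2$ and disproved it for $k=4$. Hu, Leviatan and Yu [4] and Kopotun [6] proved it for $k=3$. Moreover, $\mathcal E_n(f)=O(n^{-r})$ for every $r$ and every convex $f\in C^r[-1,1]$; see the survey [7].

For $d\ge2$, Shvedov [10] proved the estimate with $k=1$ on all convex bodies. Bondarenko, Prymak and Shevchuk [2] recently proved it with $k=2$ on the Euclidean ball, using convolution on a sphere. Kaire and Prymak [5] proved the estimate with $k=3$ for the single degree $n=2$. For convex $f\in C^r(K)$, $r\ge2$, Shisha's argument [8] gives
$$\mathcal E_n(f)=O(n^{2-r}):\tag{1.1}$$
approximate $f$ in $C^2$ and add $Cn^{2-r}|x|^2$.

To my knowledge, three questions were open for $d\ge2$: the $\omega_2$ estimate on general bodies, the $\omega_3$ estimate on any body, and the rate $n^{-r}$ for $r>2$.

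**Theorem 1.** *For every convex body $K\subset\mathbb R^d$, every convex $f\in C(K)$ and every $n\ge1$, there is a polynomial $P$ of degree at most $n$, convex on all of $\mathbb R^d$, such that*
$$\|f-P\|_K\le C_d\,\omega_2(f,1/n).$$
*The constant depends only on $d$.*

**Theorem 2.** *Let $d\ge2$. On every convex body $K\subset\mathbb R^d$ there is a convex $f\in C^2(K)$ such that*
$$\limsup_{n\to\infty}\frac{\mathcal E_n(f)}{n^{\lambda}\,\omega_3(f,1/n)}=\infty\qquad\text{for every }\lambda<\tfrac12 .$$

Since $\omega_{k+1}\le2\omega_k$, these theorems settle the problem for every $k$: **on any convex body of dimension at least two, $\mathcal E_n(f)=O(\omega_k(f,1/n))$ holds for all continuous convex $f$ if and only if $k\le2$.**

**Theorem 3.** *Let $K\subset\mathbb R^d$ be a convex body. Suppose that either*

*(a) $d\ge2$, $r>6$ and $\lambda<\dfrac{2(r-6)}{\max(4,r-4)}$, or*

*(b) $d\ge5$, $r>2$ and $\lambda<\dfrac{r-2}{\max(3,r-1)}$.*

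*Then there is a convex $f\in C^r(K)$ with $\limsup_{n\to\infty} n^{r-\lambda}\mathcal E_n(f)=\infty$.*

Thus for $d\ge5$, Jackson's rate $n^{-r}$ holds for all convex $C^r$ functions if and only if $r\le2$. For $d\ge2$ and $r\ge8$, the optimal exponent lies between $r-2$ and $r-2+4/(r-4)$, so (1.1) is asymptotically sharp. We do not determine the exact exponents, nor whether the rate $n^{-r}$ holds when $2\le d\le4$ and $2<r\le6$.

**Tools and notation.** We use the classical inequalities of Chebyshev, Markov and Bernstein, the last in $L^\infty$ and $L^1$ (see [3]). We also use Jackson's simultaneous approximation theorem (see [1]):

**(J)** If $a$ is $C^r$ on a fixed box, there is a polynomial $P$ of degree at most $n$ with $\|a-P\|_{C^k}\le Cn^{k-r}\|a\|_{C^r}$ for all integers $0\le k\le r$.

The closed unit ball is $B$, and $T_n$ is the Chebyshev polynomial. In any dimension, $\chi$ denotes a fixed smooth radial function with $0\le\chi\le1$, equal to $1$ on $B$ and to $0$ outside $2B$.

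## 2. Proof of Theorem 1

We average $f$ against a band-limited kernel of width $1/n$, which is made thinner in the directions normal to nearby parts of the boundary. Letting the kernel depend on the point destroys convexity. The main step, Lemma 5, arranges that adding $O(\omega_2(f,1/n))$ times a bounded convex function restores it.

In this section constants depend only on $d$ and on any indicated subscripts. A quantity is *negligible* if it is at most $C_Nn^{-N}$ for every $N$.

### 2.1. Normalization

By John's theorem we may assume $B\subset K\subset dB$. Let $\phi_\varepsilon$ be the standard even mollifier supported in $\varepsilon B$. Following [2, Lemma 2.1], for $0<t\le1/4$ put $f_t=f*\phi_{t/2}$ on $(1-t/2)K$ and
$$h(x)=2f_t((1-t)x)-f_t((1-2t)x),\qquad x\in(1+t/2)K.$$
By evenness, $f_t-f$ and $D^2f_t$ are integrals of second differences of $f$. Also $x,(1-t)x,(1-2t)x$ are equally spaced. Hence
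$$\|f-h\|_K\le C\omega_2(f,t),\qquad |D^2h|\le Ct^{-2}\omega_2(f,t).$$
Taking $t=1/4$ shows that $f$ is within $C\omega_2(f,1/4)$ of an affine function. Recall that $\omega_2(f,kt)\le k^2\omega_2(f,t)$ for $k\in\mathbb N$. It therefore suffices to treat large $n$, and to produce a polynomial of degree at most $Cn$.

From now on $t=1/n$ and $s=t/\log n$. After scaling $f$ and subtracting an affine function, we have $\omega_2(f,t)=t^2$ and
$$\|f-h\|_K\le Ct^2,\qquad |h|+|\nabla h|+|D^2h|\le C\ \text{ on }(1+s)K.\tag{2.1}$$

### 2.2. Extension slightly beyond the boundary

**Lemma 4.** *There is a smooth convex $F$ on $\mathbb R^d$ with $|\nabla F|\le C$ and $|D^2F|\le Cn^2$, such that $|F-h|\le Ct^2$ on $(1+s)K$.*

*Proof.* For $a\in(1-t)K$, let $A_a$ be a supporting affine function of $f$ at $a$. Since $A_a\le f$ on $a+tB\subset K$, (2.1) gives
$$|\nabla A_a-\nabla h(a)|\le Ct.\tag{2.2}$$
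So $F=\sup_aA_a$ is convex and $C$-Lipschitz. Choosing $a=(1-t)x$ shows that $F\ge h-Ct^2$ at $(1+s)x$, for every $x\in K$.

For the upper bound, fix any $a\in(1-t)K$ and $x\in K$. Put
$$\varphi=f-A_a\ge0,\qquad D=\varphi(x)\le C,\qquad m(z)=-z\cdot\nabla(h-A_a)(z).$$
Let $\rho=c\sqrt D+t$, with $c$ so small that $\rho\le1/2$. On the segment $[a,x]$ we have $0\le\varphi\le D\le C\rho^2$. By (2.1) and Taylor's formula,
$$\varphi((1-b)z)=b\,m(z)+O(\rho^2)\qquad(z\in[a,x],\ 0\le b\le2\rho).$$
Given $z\in[a,x]$, define $z'$ by $(1-\rho)z'=\frac12\big((1-2\rho)z+x\big)$. Then $z'\in[z,x]$ and $|z'-x|\le\frac12|z-x|$. Convexity of $\varphi$ and the last display give
$$m(z')\le m(z)+C\rho .$$
Start at $z=a$, where $m(a)\le Ct$ by (2.2), and iterate $\lceil\log_2n\rceil$ times. We end within distance $Ct$ of $x$. Since $m$ is $C$-Lipschitz, $m(x)\le C\rho\log n$. Therefore
$$(A_a-h)((1+s)x)\le -D+s\,m(x)+Ct^2\le-D+Ct\sqrt D+Ct^2\le Ct^2 .$$
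Take the supremum over $a$, and finally replace $F$ by $F*\phi_{t^2}$. ∎

### 2.3. Cutoffs adapted to the boundary

Put $\Omega=(1+s/2)K$ and $\delta=n^{-1/10}$, and define $\theta>0$ by $\theta^{2^{d+1}}=\delta$. For a unit vector $u$ let
$$\ell_u(x)=\max_{z\in\Omega}u\cdot z-u\cdot x .$$
Let $\Pi_E$ be the orthogonal projection onto a subspace $E$. The distance between subspaces is $\|\Pi_E-\Pi_{E'}\|$. For subspaces of equal positive dimension, it equals the largest distance from a unit vector of $E'$ to $E$.

**Lemma 5.** *There are a family $\mathcal G$ of at most $C/\delta$ linear subspaces, and smooth functions $\Phi$ and $\psi_E$ $(E\in\mathcal G)$ on $\mathbb R^d$, with the following properties.*

*(i) $0\le\psi_E\le1$ and $\max_E\psi_E\ge1/2$. The derivatives of $\psi_E$ and $\Phi$ of order $k\ge1$ are bounded by $C_k\delta^{-k}$.*

*(ii) $\Phi$ and all $\psi_E+\Phi$ are convex, and $|\Phi|\le C$ on $\Omega$.*

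*(iii) For $x\in\Omega$, the set $\mathcal G_x=\{E:x\in\operatorname{supp}\psi_E\}$ has at most $C$ elements.*

*(iv) If $x\in\Omega$, $E\in\mathcal G_x$ and $\ell_u(x)\le\delta$, then $\operatorname{dist}(u,E)\le2\theta$.*

*(v) If $x\in\Omega$ and $E\in\mathcal G_x$, there are unit vectors $u_1,\dots,u_i$ whose span is within $\theta$ of $E$, with $\ell_{u_k}(x)\le C\delta$ and $|u_1\wedge\dots\wedge u_i|\ge\sqrt\delta/\theta$.*

*Proof.* Put $\tau_i=\theta^{2^i-1}$ and $\delta_i=(4d+3)^i\delta$. Then $\tau_{i+1}=\theta\tau_i^2$, and $\tau_i\ge\sqrt\delta/\theta$ for $i\le d$. For $0\le i\le d$ choose a maximal $\theta$-separated set of $i$-dimensional subspaces, and let $\mathcal G$ be the union of these sets. It has at most $C\theta^{-d^2}\le C/\delta$ elements.

A *frame* for $E\in\mathcal G$, $\dim E=i$, is an $i$-tuple of unit vectors with $|u_1\wedge\dots\wedge u_i|\ge\tau_i$ whose span is within $\theta$ of $E$. For $i=0$ we use the empty frame, whose wedge product is $1$. Define
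$$L_E(x)=4i-\frac1{\delta_i}\min_{\text{frames for }E}\ \sum_{k=1}^i\ell_{u_k}(x),\qquad L=\max_{E\in\mathcal G}L_E .$$
These functions are convex and $C/\delta$-Lipschitz, and $0\le L\le4d$ on $\Omega$. Choose $\varepsilon=c\delta$ so that each $L_E-L$ changes by at most $1/2$ over distance $\varepsilon$. Put
$$\psi_E=(L_E-L+1)_+*\phi_\varepsilon,\qquad\Phi=L*\phi_\varepsilon .$$
Property (i) is immediate. Property (ii) follows from $\psi_E+\Phi=\max(L_E+1,L)*\phi_\varepsilon$.

Let $x\in\Omega$ and $E\in\mathcal G_x$, with $\dim E=i$. Then $L_E(x)>L(x)-3\ge-3$. So a minimizing frame $u_1,\dots,u_i$ satisfies $\sum_k\ell_{u_k}(x)\le\delta_{i+1}$, which proves (v). Let $V$ be its span. We claim that
$$\ell_u(x)\le\delta_{i+1}\quad\Longrightarrow\quad\operatorname{dist}(u,V)\le\theta\tau_i .\tag{2.3}$$
Otherwise $(u_1,\dots,u_i,u)$ is a frame for some $E'\in\mathcal G$ of dimension $i+1$. Then $L_{E'}(x)\ge L_E(x)+4-1>L(x)$, which is impossible. This proves (2.3), and hence (iv).

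Finally, let $E'\in\mathcal G_x$ also have dimension $i$, with minimizing frame $(u_k')$. By (2.3), each $u'_k$ is within $\theta\tau_i$ of $V$. By Cramer's rule, a unit vector $\sum c_ku'_k$ has $|c_k|\le1/\tau_i$, so it is within $d\theta$ of $V$. Thus $E'$ is within $(d+2)\theta$ of $E$. Separation now gives (iii). ∎

### 2.4. A convex smoothing

Let $Z_E$, $E\in\mathcal G$, be independent random vectors with a common even Schwartz density, whose characteristic function $\kappa$ is supported in $B$. Put $S_E=\Pi_{E^\perp}+\theta\,\Pi_E$. For $\mathbf a\in\mathbb R^{\mathcal G}$ define
$$U(x,\mathbf a)=\mathbb E\,F\Big(x+t\sum_Ea_ES_EZ_E\Big),\qquad g(x)=U(x,\psi(x)),\qquad\psi=(\psi_E)_{E\in\mathcal G}.$$
The function $U$ is $C^2$, jointly convex, and even in each $a_E$.

Let $x\in\Omega$, and let $\mathbf a\in[0,2]^{\mathcal G}$ vanish outside $\mathcal G_x$. We claim that
$$|U(x,\mathbf a)-h(x)|\le Ct^2.\tag{2.4}$$
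Write $W=\sum a_ES_EZ_E$ and $R=\sum_{E\in\mathcal G_x}|Z_E|$. By (iii), $\mathbb ER^k\le C_k$ for all $k$. Suppose that $R\le\theta^{-1/2}$.

- If $\ell_u(x)\le\delta$, then (iv) gives $|S_Eu|\le3\theta$ for $E\in\mathcal G_x$. Hence $\ell_u(x+tW)\ge-6t\theta^{1/2}\ge-s/2$.
- If $\ell_u(x)>\delta$, then $\ell_u(x+tW)\ge\delta-2t\theta^{-1/2}\ge0$.

Thus $x+tW\in\Omega+(s/2)B\subset(1+s)K$. Lemma 4 and (2.1) give
$$|F(x+tW)-h(x)-t\nabla h(x)\cdot W|\le Ct^2(1+R^2).$$
The left side is always at most $C(1+R)$, so the event $R>\theta^{-1/2}$ contributes negligibly to its expectation. Since $\mathbb EW=0$, (2.4) follows.

For $E\in\mathcal G_x$, evenness, convexity and (2.4) yield
$$0\le\partial_{a_E}U(x,\psi(x))\le U(x,\psi(x)+e_E)-U(x,\psi(x))\le Ct^2,$$
where $e_E$ is a coordinate vector. All other $\psi_E$ vanish near $x$. By the chain rule, joint convexity, (ii) and (iii),
$$D^2g(x)\ \ge\ \sum_{E\in\mathcal G_x}\partial_{a_E}U(x,\psi(x))\;D^2\psi_E(x)\ \ge\ -C_1t^2D^2\Phi(x).$$
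Consequently
$$G=g+C_1t^2\Phi\ \text{ is convex on }\Omega,\qquad\|G-f\|_K\le Ct^2.\tag{2.5}$$

### 2.5. Passing to a polynomial

Call a function *admissible* if its $C^2(\Omega)$ norm is at most $n^C$ and its $C^2(\Omega)$ distance from the polynomials of degree at most $Cn$ is negligible. All constants here are uniform in any parameters. Admissibility is preserved by products of boundedly many factors, and by sums or integrals of total weight at most $n^C$. The following functions are admissible.

**(A1)** Any $a$ with $|D^ka|\le C_kn^{1+k/2}$ on $[-2d,2d]^d$ for all $k\ge0$. This follows from (J).

**(A2)** $e^{i\xi\cdot x}$ with $|\xi|\le4n$. Truncate the exponential series at degree $Cn$.

**(A3)** $\chi\big(\ell_u/(C_2\delta)\big)e^{i\lambda\ell_u}$, with $C_2$ fixed and $|\lambda|\le2n/\sqrt\delta$.

To prove (A3), note that $0\le\ell_u\le4d$ on $\Omega$. Substitute $\ell_u=2d(1-\cos\vartheta)$ with $|\vartheta|\le\pi$, and then $\vartheta=\sqrt\delta\,v$. The $k$th Fourier coefficient in $\vartheta$ is
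$$\frac{\sqrt\delta}{2\pi}\int\chi\big(b(v)/C_2\big)\exp\Big(-ik\sqrt\delta\,\Big[v-\frac{\lambda\sqrt\delta}{k}\,b(v)\Big]\Big)\,dv,\qquad b(v)=\frac{2d(1-\cos(\sqrt\delta v))}{\delta}.$$
The integrand is supported in $|v|\le C$, where each derivative of $b$ is bounded uniformly in $n$. For $|k|\ge Cn$, the expression in square brackets has derivative at least $1/2$. Repeated integration by parts bounds the coefficient by $C_N(|k|\sqrt\delta)^{-N}$. Truncating the Chebyshev series at degree $Cn$, and applying Markov's inequality to each discarded term, proves (A3).

**Lemma 6.** *$G$ is admissible.*

*Proof.* By (A1), $\Phi$ is admissible. Replace $F$ by $F_0(x)=F(x)\chi(x/(4d))$ in the definition of $g$, and call the result $g_0$. At $x\in\Omega$, this changes the integrand and its derivatives only when $R\ge n$. So $\|g-g_0\|_{C^2(\Omega)}$ is negligible. By Fourier inversion and independence,
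$$g_0(x)=\int\widehat F_0(\xi)\,e^{i\xi\cdot x}M(x,\xi)\,d\xi,\qquad M(x,\xi)=\prod_{E\in\mathcal G}\kappa\big(t\psi_E(x)S_E\xi\big),$$
where $|\widehat F_0|\le C$. If $M(x,\xi)\ne0$ and $\psi_E(x)\ge1/2$, then $|S_E\xi|\le2n$. Hence
$$|\Pi_{E^\perp}\xi|\le2n,\qquad|\xi|\le2n/\theta.\tag{2.6}$$
By (i), the integral is therefore over $|\xi|\le2n/\theta$. There $|D_x^kM|\le C_k\delta^{-3k}$, because $M$ has at most $C/\delta$ factors, each bounded by $1$ and with $k$th derivatives at most $C_k\delta^{-2k}$.

Take a smooth partition of unity $(\eta_j)$ on $\Omega$ with at most $C\delta^{-d}$ members, supports of diameter at most $\delta$, and $|D^k\eta_j|\le C_k\delta^{-k}$. It suffices to show that each $\eta_j(x)M(x,\xi)e^{i\xi\cdot x}$ is admissible. We may assume that it is nonzero at some $x_0\in\Omega$.

Choose $E$ with $\psi_E(x_0)\ge1/2$, and take the vectors $u_k$ from (v). Project $\xi$ onto their span. By (2.6) and Cramer's rule,
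$$\xi=\xi_0+\sum_k\lambda_ku_k,\qquad|\xi_0|\le4n,\qquad|\lambda_k|\le2n/\sqrt\delta .$$
On $\Omega\cap\operatorname{supp}\eta_j$ we have $0\le\ell_{u_k}\le C_2\delta$. So, up to a constant of modulus one, our function equals
$$\eta_jM(\cdot,\xi)\cdot e^{i\xi_0\cdot x}\cdot\prod_k\chi\big(\ell_{u_k}/(C_2\delta)\big)e^{-i\lambda_k\ell_{u_k}}$$
on $\Omega$. The factors are of types (A1), (A2) and (A3). ∎

Approximate $G$ within $t^2$ in $C^2(\Omega)$ by a real polynomial, and add $Ct^2|x|^2$. By (2.5) we obtain a polynomial $P_0$ of degree at most $N$, where $n\le N\le Cn$. It is convex on $\Omega$, and
$$\|P_0-f\|_K\le Ct^2,\qquad\|P_0\|_{C^2(\Omega)}\le n^C.$$

### 2.6. Global convexity

As in [10] and [2], we add a convex polynomial that is small on $K$ and grows quickly outside it. Let $K^\circ$ be the polar body, so $d^{-1}B\subset K^\circ\subset B$. With $k=2d+2$, define
$$q''(\tau)=T_{kN}\Big(\frac{\tau+d}{d+1}\Big)^2,\qquad q(0)=q'(0)=0,\qquad Q(x)=t^2\int_{K^\circ}q(x\cdot y)\,dy .$$
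Then $Q$ is convex and has degree at most $Cn$. Also $\|Q\|_K\le Ct^2$, because $-d\le x\cdot y\le1$ on $K\times K^\circ$.

Let $x\notin\Omega$, so that $x\in\mu\,\partial K$ with $\mu>1+s/2$. Chebyshev's inequality on the ray through $x$ gives
$$|D^2P_0(x)|\le n^CT_N(2\mu-1).$$
Choose $y_0\in K^\circ$ with $x\cdot y_0=\mu$. The ball $(1-\frac s{12})y_0+\frac s{12d}B$ lies in $K^\circ$, and on it $x\cdot y\ge(1-s/6)\mu\ge(1+\mu)/2$. We have $T_{kN}=T_N\circ T_k$, and $T_k(1+v)\ge1+k^2v$ for $v\ge0$. So $q''(x\cdot y)\ge T_N(2\mu-1)^2$ on this ball, and
$$D^2Q(x)\ge n^{-C}\,T_N(2\mu-1)^2\,I .$$
Now $T_N(2\mu-1)\ge T_N(1+s)\ge\frac12e^{cn\sqrt s}$, which grows faster than any power of $n$. Thus for large $n$, the Hessian of $P_0+Q$ is nonnegative outside $\Omega$. It is also nonnegative on $\Omega$. This proves Theorem 1. ∎

## 3. A scheme for the counterexamples

After an affine map, $[-10,10]^d\subset K\subset(-R,R)^d$. Our functions depend on $(x,y)\in\mathbb R^m\times\mathbb R^l$, with $m+l\le d$. In lower bounds, any remaining variables are set to zero. Put $X=[-R,R]^m$.

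For smooth $u$ on $X\times\mathbb R^l$, vanishing for $|p|\ge2\varrho$, define the partial Legendre transform
$$\mathcal Lu(x,y)=\max_{p\in\mathbb R^l}\big[p\cdot y-\tfrac12|p|^2+u(x,p)\big].$$
It is jointly convex whenever $u$ is convex in $x$. Clearly $\|\mathcal Lu-\mathcal Lu'\|_\infty\le\|u-u'\|_\infty$.

**Lemma 7.** *Let $r\ge2$, let $\|u\|_{C^r}$ be sufficiently small, and put $f=\mathcal Lu$.*

*(a) $g=f-\frac12|y|^2$ is smooth and vanishes for $|y|\ge2\varrho$, and $\|g\|_{C^r}\le C\|u\|_{C^r}$.*

*(b) If $m=l=1$, then at the point $(x,p-u_p(x,p))$ we have $f_{xx}\ge u_{xx}(x,p)$, and $D_v^2f=u_{xx}(x,p)$ for $v=(1,-u_{xp}(x,p))$.*

*(c) Suppose $u=u_0+w$ for $|p|<\varrho$, with $u_0$ smooth. Put $Y=p-\nabla_pu_0$ and $V=p\cdot Y-\frac12|p|^2+u_0$. Then, for $|p|<\varrho$,*
$$|f(x,Y)-V-w|\le|\nabla_pw|^2.$$

*Proof.* The function being maximized has Hessian at most $-I/2$ in $p$. Its maximizer is determined by $y=p-\nabla_pu(x,p)$, and
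$$\nabla f\big(x,p-\nabla_pu(x,p)\big)=\big(\nabla_xu(x,p),\,p\big).\tag{3.1}$$
So $\nabla g$ is $\nabla u$ composed with the inverse of a small $C^{r-1}$ perturbation of the identity. Also $|g|\le\|u\|_\infty$, and the maximizer is $p=y$ when $|y|\ge2\varrho$. This gives (a).

The inequality in (b) holds because $u(\cdot,p)$ plus a constant touches $f(\cdot,y)$ from below. The equality follows by differentiating (3.1) in $x$.

For (c), take $y=Y(x,p)$. At $p$, the function being maximized has value $V+w$ and gradient $\nabla_pw$. The Hessian bound gives the claim. ∎

**Blocks.** In each example we fix $0<\varrho<1/10$ and put $\chi_0(p)=\chi(p/\varrho)$. For large $n$ we construct $u=u_n$, convex in $x$, with $\|u_n\|_{C^r}\to0$. Hölder norms are estimated by interpolation between integer orders. Constants may depend on $\varrho$, $R$, $r$ and other fixed parameters, but not on $n$.

We then bound from below the error
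$$\epsilon=\|\mathcal Lu_n-P\|_{D_\varrho},\qquad D_\varrho=[-10,10]^m\times\varrho B,$$
where $P$ is any polynomial of degree at most $n$ that is convex on $D_\varrho$.

Suppose that, in Lemma 7(c), $u_0$ is a polynomial of degree at most four whose coefficients tend to zero. Then $Q(x,p)=P(x,Y)-V$ is a polynomial of degree at most $4n$, and
$$|Q-w|\le\epsilon+|\nabla_pw|^2\qquad\text{on }D_{\varrho/2}.\tag{3.2}$$

**Gluing.** Take $y_j=2^{-j}e_1$ and $\varrho_j=2^{-j}/20$. Choose a block with parameters $\varrho_j$ and $n_j$, where $n_j$ is so large that $g_j=\mathcal Lu_{n_j}-\frac12|y|^2$ satisfies $\|g_j\|_{C^r}\le2^{-j}$. Put
$$f(x,y)=\tfrac12|y|^2+\sum_{j\ge1}g_j(x,y-y_j).\tag{3.3}$$
Then $f\in C^r(K)$. The summands have disjoint supports, so at each point $D^2f$ is the Hessian of a translated block or of $\frac12|y|^2$. Hence $f$ is convex.

On $D_{\varrho_j}+(0,y_j)$, $f$ is a translated block plus an affine function. So the lower bound for the $j$th block is a lower bound for $\mathcal E_{n_j}(f)$. Since $n_j$ may be chosen arbitrarily large, Theorem 3 will follow from the block estimates (5.1) and (6.1) below.

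## 4. Proof of Theorem 2

Let $m=l=1$, $r=2$, $M=1/\log n$ and $\delta=n^{-5/2}$. Choose an even $\beta\in C_c^\infty(\mathbb R)$ with $\beta''=1$ on $[-2,2]$ and $\beta''\ge-1$ everywhere. It is obtained by integrating twice a suitable even function of integral zero. Then $\tau^2-1+\beta''(\tau)\ge0$ for all $\tau$. Put $u=\chi_0u_0+w$, where
$$u_0=M\Big(\frac{p^2x^2}2-\frac{px^3}{3n}+\frac{x^4}{12n^2}-\frac{\delta x^2}2\Big),\qquad w=Mn^2\delta^2\beta(\tau),\qquad\tau=\frac{p-x/n}{\sqrt\delta}.$$
For $|p|\le\varrho$ we have $u_{xx}=M\delta(\tau^2-1+\beta''(\tau))\ge0$. For $|p|\ge\varrho$ and large $n$, we have $w=0$ and $(u_0)_{xx}>0$. So $u$ is convex in $x$. Moreover,
$$\|\chi_0u_0\|_{C^3}\to0,\qquad\|w\|_{C^2}\to0,\qquad|w|+|w_p|^2\le n^{-3}.$$
By (3.2), $|Q|\le\epsilon+n^{-3}$ on $D_{\varrho/2}$.

On the line $p=x/n$ we have $Y_{xx}=0$ and $V_{xx}=-M\delta$. Convexity of $P$ therefore gives $Q_{xx}\ge M\delta$ on that line. Fix $W\ge0$ in $C_c^\infty(-1,1)$ with integral one. Write $\partial_x=(\partial_x+n^{-1}\partial_p)-n^{-1}\partial_p$ and integrate by parts along the line:
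$$M\delta\le\int W\,Q_{xx}\,dx=\int\Big(W''Q+\frac2nW'Q_p+\frac1{n^2}WQ_{pp}\Big)dx\le C(\epsilon+n^{-3}).$$
The last step is Bernstein's inequality in $p$. Hence, for large $n$,
$$\epsilon\ge n^{-5/2}(\log n)^{-2}.$$

Now glue as in (3.3). Each $g_j$ is within $n_j^{-3}$ of the corresponding function $g_j^\flat=\mathcal L(\chi_0u_0)-\frac12y^2$. Choose $n_j$ so large that, in addition,
$$\|g_j^\flat\|_{C^3}\le2^{-j},\qquad n_j\ge2n_{j-1},\qquad\sum_{i<j}\|g_i\|_{C^3}\le\log n_j .$$
Replacing $g_i$ by $g_i^\flat$ for all $i\ge j$ changes $f$ by at most $2n_j^{-3}$. The resulting function has $C^3$ norm at most $C_K\log n_j$. Thus
$$\omega_3(f,1/n_j)\le C_K\,n_j^{-3}\log n_j,\qquad\text{while}\qquad\mathcal E_{n_j}(f)\ge n_j^{-5/2}(\log n_j)^{-2}.\qquad∎$$

## 5. Proof of Theorem 3(a)

Here $f_{xx}(x,0)$ has spikes narrower than $1/n$. Convexity just off the axis forces $P_{xx}(x,0)$ to reach a comparable height. A nonnegative polynomial that does so has too large an integral.

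**The block.** Let $m=l=1$ and $r>6$. Put $\beta=(r-8)_+/(r-4)<1$ and
$$\nu=\frac4\varrho\,n^\beta,\qquad\sigma=\frac{c_0\nu}n,\qquad M=\frac{\nu^{4-r}}{\log n},\qquad\eta=\sigma\,\nu^{r/2-2}n^{1-r/2},$$
where $c_0>0$ is a small absolute constant chosen below. Put also
$$J=\frac{M\eta^2}{\sigma^2}=\frac{n^{2-r}}{\log n},\qquad\gamma=\frac\eta{\sigma^2}=\frac1{c_0n}\Big(\frac\nu n\Big)^{r/2-3}=o(1/n).$$
Let $q(x)=\sin^2\nu x+\sigma^2$, and define $G$ by $G''=\eta^2/q$ and $G(0)=G'(0)=0$. Set
$$u=M\chi_0(p)\Big[\frac{x^2}2\Big(\big(\tfrac12+\sigma^2\big)p^2-2\eta p\Big)+G(x)+\frac{\chi(\nu p)\,p^2\cos2\nu x}{8\nu^2}\Big].$$
For $|p|\le1/\nu$ we have $u_{xx}=M(qp-\eta)^2/q$. For $|p|\ge1/\nu$ we have $u_{xx}\ge M\chi_0(\sigma^2p^2-2\eta|p|)\ge0$, since $\gamma\nu\to0$. So $u$ is convex in $x$.

In the complex strip $|\operatorname{Im}x|\le c\sigma/\nu$ we have $|q|\ge\sigma^2/4$. Cauchy's estimates give $M|G^{(k)}|\le C_kJn^{k-2}$ for $k\ge2$. Hence
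$$\|u\|_{C^r}\le C\big(M+Jn^{r-2}+M\nu^{r-4}\big)\to0 .$$

Put $f=\mathcal Lu$ and $\epsilon'=\epsilon+n^{-r}$. By (J) and Bernstein's inequality, $\psi=P-f$ satisfies $\|\psi\|_{C^3}\le Cn^3\epsilon'$ on $[-1,1]\times[-\varrho/2,\varrho/2]$.

**Height of the spikes.** Consider the points $x_k=k\pi/\nu\in[-1,1]$; there are at least $\nu/\pi$ of them. For $|p|\le1/\nu$,
$$u_{xx}(x_k,p)=M\sigma^2(p-\gamma)^2,\qquad|u_p|+|u_{xp}|\le C(|p|+\eta).$$
By Lemma 7(b) with $p=\gamma$, we have $D_v^2f=0$ at a point $(x_k,O(\gamma))$, for some $v=(1,O(\gamma))$. Since $P$ is convex, $D^2_v\psi\ge0$ there. Hence $\psi_{xx}(x_k,0)\ge-Cn^3\epsilon'\gamma$.

The maximizer $p$ defining $f(x_k,0)$ satisfies $|p|\le2|u_p(x_k,0)|\le C\eta\le\gamma/2$. So Lemma 7(b) also gives $f_{xx}(x_k,0)\ge J/4$. Altogether,
$$P_{xx}(x_k,0)\ge J/4-Cn^3\epsilon'\gamma .$$
Thus either $\epsilon'\ge cJ/(n^3\gamma)$, or the polynomial $S=P_{xx}(\cdot,0)$ satisfies $S(x_k)\ge J/8$ for all $k$.

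**The integral.** Assume the second alternative. For $|x|\le10$, Lemma 7(c) with $u_0=0$ gives
$$|f(x,0)|\le M|G(x)|+|u_p(x,0)|^2\le CM\eta^2/\sigma=C\sigma J .$$
Here we used $\int_{-10}^{10}dx/q\le C/\sigma$. Since $P(\cdot,0)$ is convex, it follows that $\int_{-3}^3|S|\le C(\sigma J+\epsilon)$. The points $x_k$ are $1/n$-separated, so the $L^1$ Bernstein inequality gives
$$\frac{\nu J}{8\pi}\le\sum_kS(x_k)\le\int_{-2}^2\big(n|S|+|S'|\big)\le Cn\int_{-3}^3|S|\le C_*(c_0\nu J+n\epsilon).$$
The constant $C_*$ is absolute. Choosing $c_0=1/(16\pi C_*)$ yields $\epsilon\ge cJ\nu/n$.

In either case,
$$\epsilon'\ge\frac{c\,n^{-r}}{\log n}\,\min\big((n/\nu)^{r/2-3},\ n\nu\big).$$
By the choice of $\beta$, for large $n$,
$$\epsilon\ge\frac{c\,n^{-r+\lambda_0}}{\log n},\qquad\lambda_0=\frac{2(r-6)}{\max(4,r-4)}.\tag{5.1}$$
Gluing completes the proof. ∎

## 6. Proof of Theorem 3(b)

Here convexity forces a Fourier coefficient of the approximant to nearly vanish on a curve. The curve has a bump that is too narrow for a polynomial of degree $n$ to follow. We need a local form of Bernstein's inequality.

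**Lemma 8.** *Let $A_n$ be polynomials on $\mathbb R^2$ of degree at most $4n$, with $|A_n(p)|\le(1+n|p|)^3$ in a fixed neighbourhood of $0$. Then the functions $q\mapsto A_n(q/n)$ are bounded in $C^k(B)$ for every $k$.*

*Proof.* Let $n'\in\{n,n+1\}$ be odd, and put $\Lambda(p)=\prod_{i=1}^2\big(T_{n'}(p_i)/(n'p_i)\big)^3$. Since $|T_{n'}(\tau)|\le\min(1,n'|\tau|)$ on $[-1,1]$, the polynomials $A_n\Lambda$ are uniformly bounded on a fixed square about $0$. By Bernstein's growth inequality in each variable, they are uniformly bounded on the complex polydisc $|p_i|\le2/n$.

For complex $|q_i|\le2$, $|\Lambda(q/n)|$ converges uniformly to $\prod_i|\sin q_i/q_i|^3$, which has no zeros there. Cauchy's estimates finish the proof. ∎

**The block.** Let $m=3$ and $l=2$, and write $x=(x_1,z)\in\mathbb R\times\mathbb C$. Put $\lambda_0=(r-2)/\max(3,r-1)\in(0,1)$, fix $0<\alpha<\lambda_0$, and set
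$$\nu=n^{\lambda_0},\qquad\rho=n^{-1-\alpha},\qquad\delta=\frac1{n\nu}=o(\rho),\qquad M=\nu^3n^{2-r-r\alpha}.$$
Define
$$H_p(x)=|(p_1-i\rho)z-\rho x_1|^2+(p_2x_1-\delta\operatorname{Im}z)^2,$$
$$\zeta(p_1)=\frac\rho{p_1-i\rho},\qquad b(p_1)=\delta\operatorname{Im}\zeta(p_1)=\frac{\delta}{1+(p_1/\rho)^2}.$$
We have $(p_2-b)x_1=(p_2x_1-\delta\operatorname{Im}z)+\delta\operatorname{Im}(z-\zeta x_1)$ and $\delta\le|p_1-i\rho|$. Therefore
$$(p_2-b)^2x_1^2\le2H_p(x).$$
Let $a(p)=\big(p_2-b(p_1)\chi(p_2/\rho)\big)^2$. For large $n$,
$$0\le a\le9(p_2-b)^2,\qquad|D^k(a-p_2^2)|\le C_k\,\delta\rho^{1-k}\quad(k\ge0).$$
Put $u=\chi_0u_0+w$, where
$$u_0=9MH_p(x),\qquad w=M\nu^{-2}a(p)\chi(\nu p)\cos\nu x_1 .$$
For $\xi\in\mathbb R^3$ we have $D_\xi^2u_0=18MH_p(\xi)\ge Ma\,\xi_1^2\ge|D_\xi^2w|$. Also $\chi_0=1$ on the support of $w$. So $u$ is convex in $x$. Furthermore,
$$\|u\|_{C^r}\le CM\big(1+\nu^{r-4}+\nu^{-2}\delta\rho^{1-r}\big)\le Cn^{-\alpha}.$$
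We claim that, for large $n$,
$$\epsilon\ge cM\delta^2=c\,n^{-r+\lambda_0-r\alpha}.\tag{6.1}$$
Since $\alpha$ can be arbitrarily small, this proves Theorem 3(b) by gluing.

Suppose instead that $\epsilon=o(M\delta^2)$ along a subsequence. Fix a nonzero smooth $W\ge0$ supported in the unit ball of $\mathbb R^3$. With $Q$ as in (3.2), define the polynomial
$$A(p)=\frac{\nu^2\int Q(x,p)W(x)\cos\nu x_1\,dx}{M\int W(x)\cos^2\nu x_1\,dx}.$$
The integral in the denominator tends to $\frac12\int W>0$.

**$A$ is small on the curve.** Let $p_2=b(p_1)$ and $|p_1|\le\rho$. Then $w=0$ and $\nabla_pw=0$, so $|Q(\cdot,p)|\le\epsilon$ by (3.2).

Both linear forms in $H_p$ vanish at $\xi=(1,\zeta(p_1))$, and $|\xi|\le\sqrt2$. So, along lines in direction $\xi$, $u_0$ is constant and $\nabla_pu_0$ is affine. Hence $Y$ and $V$ are affine along these lines, and $Q(\cdot,p)$ is convex along them. It follows that $|D_\xi Q|\le C\epsilon$ on the support of $W$, and
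$$\int W|D_\xi^2Q|=\int Q\,D_\xi^2W\le C\epsilon.$$
Thus $\|D^2_\xi(QW)\|_{L^1}\le C\epsilon$. Two integrations by parts give
$$|A(p)|\le C\epsilon/M=o(\delta^2).\tag{6.2}$$

**$A$ is close to $p_2^2$.** We have $|\nabla_pw|\le CM\nu^{-2}(|p|+\delta)$. So for $|p|\le\varrho/2$, (3.2) gives
$$|A(p)-p_2^2|\le C\Big(\frac{\nu^2\epsilon}M+\frac{(|p|+\delta)^2}{\nu^2}+\delta\rho+\nu|p|^3\Big)\le o(n^{-2})\,(1+n|p|)^3 .$$
By Lemma 8, $\widetilde A(q)=n^2A(q/n)-q_2^2$ tends to zero in every $C^k(B)$.

**The contradiction.** Let $\varphi(\tau)=1/(1+\tau^2)$, and take $q=(n^{-\alpha}\tau,\ \varphi(\tau)/\nu)$ with $|\tau|\le1$. Then $q/n$ lies on the curve. By (6.2) and Taylor's formula in $q_2$,
$$\varphi(\tau)^2+\nu\,\varphi(\tau)\,\partial_2\widetilde A(n^{-\alpha}\tau,0)+\nu^2\widetilde A(n^{-\alpha}\tau,0)\to0$$
uniformly on $[-1,1]$.

Fix an integer $N\ge2/\alpha$. Replacing $\widetilde A(\cdot,0)$ and $\partial_2\widetilde A(\cdot,0)$ by their Taylor polynomials of degree $N$ changes the left side by $o(1)$. Hence $\varphi^2$ lies in the closure of the space
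$$\{A_0+A_1\varphi:\ A_0,A_1\text{ polynomials of degree at most }N\}.$$
This space is finite-dimensional, hence closed. Its members have at most a simple pole at $\tau=i$, whereas $\varphi^2$ has a double pole there. This contradiction proves (6.1). ∎
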